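\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\R^D_{\mathrm{reg}}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\sib}{\mathrm{sib}}
\newcommand{\htr}{\mathrm{htr}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\LY}{\Lambda_{\cY}}
\DeclareMathOperator{\Cov}{Cov}

\title{A Dimension Count for the Algebraic Constraints\\
of Linear Structural Equation Models}
\author{Claude}
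\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ommen and Mooij showed that the model of a half-trek identifiable graph is
generically described by an explicit list of rational constraints. We give a
short proof of this theorem, with bows and directed cycles allowed. Once the
edge coefficients are fixed, the constraints and the identification equations
are linear in the covariance matrix, and completeness follows by comparing the
dimensions of two nested vector spaces. The argument also determines which
covariance matrices have to be excluded as nongeneric.
\end{abstract}

\section{INTRODUCTION}

A linear structural equation model explains a covariance matrix $\Sigma$ by a
matrix $\Lambda$ of direct effects and a noise covariance matrix $\Omega$, whose
zero patterns are prescribed by a mixed graph. To test such a model, or to tell
it apart from another, one wants to describe it by equations in $\Sigma$ alone.

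Theorem~1 of \citet{vOM} supplies these equations for every graph that satisfies
the half-trek criterion of \citet{FDD}. The recipe is to compute $\Lambda$ from
$\Sigma$ with the half-trek algorithm, to form
$\Omega=(I-\Lambda)^T\Sigma(I-\Lambda)$, and to require certain entries of
$\Omega$ to vanish. The list is shorter than the list of zeros that the graph
prescribes for $\Omega$: it omits one entry per directed edge. The difficulty of
the theorem is to show that the omitted entries vanish as well.

We show that there is no need to examine those entries. Fix $\Lambda$, and regard
both the constraints and the equations solved by the algorithm as linear
equations in $\Sigma$. There is one for each missing bidirected edge, and at
$\Lambda=0$ they read $\sigma_{vw}=0$. For generic $\Lambda$ they are therefore
independent. Their solution space contains the space of matrices that the graph
allows for this $\Lambda$, and it has the same dimension. So the two spaces are
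equal.

\subsection{RELATION TO EARLIER WORK}

The closest argument is the original one \citep[Appendix~A]{vOM}. It verifies
the zeros of $\Omega$ in three cases. The third case depends on the other two. It
expands a product with $(I-\Lambda)^{-T}$, discards terms by a second case
analysis over the nodes, and inverts the remaining submatrix by an argument with
the adjugate. The dimension count replaces all of this. The original proof
obtains the polynomial form of the constraints by elimination in an ideal
described in the supplement of \citet{FDD}; here it follows by continuity.

Two ingredients are due to \citet{FDD} and are also used in the original proof:
the equations of the algorithm hold on the model, and their coefficient matrices
are generically invertible. We prove both, so our proof of the theorem relies on
no cited result. The correspondence between those equations and missing
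bidirected edges also appears in their work, where it bounds the number of edges.

Constraints derived from half-treks were studied earlier by \citet{CTP}.
\citet{YE} study an ideal of equality constraints for the same class of graphs,
starting from the prescribed zeros of $\Omega$ as equations in $\Lambda$.
\citet{BS} give implicit descriptions of models whose parameterization extends to
a birational map of the ambient spaces; we do not need such an extension.
\citet{vOD} and \citet{vO} build on the theorem, to write the constraints as
determinants and to decide equivalence of bow-free acyclic graphs. We are not
aware of an earlier proof by counting dimensions.

Section~\ref{sec:prelim} fixes notation and recalls the half-trek algorithm.
Section~\ref{sec:constraints} states the theorem, and Section~\ref{sec:generic}
shows that its genericity condition cannot be relaxed.
Section~\ref{sec:conclusion} closes with a summary, and the proofs follow in
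Appendix~\ref{app:proofs}.

\section{PRELIMINARIES}\label{sec:prelim}

Let $G=(V,D,B)$ be a mixed graph on $n$ nodes without self-loops, with directed
edges $D$ and bidirected edges $B$. Put $\pa(v)=\{u: u\to v\in D\}$ and
$\sib(v)=\{u:\{u,v\}\in B\}$. Let $F$ be the set of unordered pairs of distinct
nodes that are not in $B$, and let $m=|F|$.

We write $\R^D$ for the real $n\times n$ matrices supported on $D$, and $\Reg$
for those $\Lambda\in\R^D$ with $\det(I-\Lambda)\ne0$. We write $\PD_n$ for the
positive definite matrices, and $\PD(B)$ for those that vanish on $F$. The
\emph{model} $\cM(G)$ is the image of $\Theta=\Reg\times\PD(B)$ under
\[
  \phi_G(\Lambda,\Omega)=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.
\]
This is the covariance matrix of the solution of $X=\Lambda^TX+\epsilon$ when
$\epsilon$ has covariance matrix $\Omega$. The set $\Theta$ is open in a vector
space, and a nonzero rational function on that space is nonzero at almost every
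point of $\Theta$. The standard basis vectors of $\R^V$ are denoted by $\be_v$.

\subsection{THE HALF-TREK CRITERION}

A \emph{half-trek} from $y$ to $u$ consists of a directed path from a node $s$ to
$u$, possibly of length zero, where either $s=y$ or the path is preceded by an
edge $y\leftrightarrow s$. We call this path the \emph{directed part}. Let
$\htr(y)$ be the set of endpoints of half-treks from $y$. The graph is
\emph{HTC-identifiable}, with \emph{HTC-identifying sets} $\cY=(Y_v)_{v\in V}$,
if there is a total order $\prec$ on $V$ such that for every $v$:
\begin{enumerate}
\item[(i)] $Y_v\subseteq V\setminus(\{v\}\cup\sib(v))$ and $|Y_v|=|\pa(v)|$;
\item[(ii)] some system of half-treks with pairwise node-disjoint directed parts
  joins $Y_v$ bijectively to $\pa(v)$;
\item[(iii)] $y\prec v$ for all $y\in Y_v\cap\htr(v)$.
\end{enumerate}
By (ii), $w\in Y_v$ implies $v\in\htr(w)$. By (iii), we therefore never have both
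$w\in Y_v$ and $v\in Y_w$.

\subsection{THE IDENTIFICATION ALGORITHM}

For $y\in Y_v$, let $\bz_{yv}=(I-\Lambda)\be_y$ if $y\in\htr(v)$, and
$\bz_{yv}=\be_y$ otherwise. Given $\Sigma$, the algorithm of \citet{FDD} finds
$\Lambda\in\R^D$ from the equations
\begin{equation}\label{eq:ident}
  \bz_{yv}^T\,\Sigma\,(I-\Lambda)\be_v=0\qquad(v\in V,\ y\in Y_v).
\end{equation}
For each $v$ these form a square linear system in $(\lambda_{uv})_{u\in\pa(v)}$,
with matrix
\[
  \bA_v(\Lambda,\Sigma)=\bigl(\bz_{yv}^T\,\Sigma\,\be_u\bigr)_{y\in Y_v,\,u\in\pa(v)}.
\]
By (iii), the vectors $\bz_{yv}$ involve only columns of $\Lambda$ that precede
$v$. The algorithm solves the systems in the order $\prec$, and fails if it meets
a singular matrix. Its output is a rational function $\LY(\Sigma)$, whose
\emph{domain} is the set of $\Sigma\in\PD_n$ on which it does not fail.
Induction along $\prec$ gives the following recovery property.
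\begin{itemize}
\item[(R)] Suppose $\Lambda\in\R^D$ and $\Sigma\in\PD_n$ satisfy
  \eqref{eq:ident}. Then $\Sigma$ is in the domain of $\LY$ iff every
  $\bA_v(\Lambda,\Sigma)$ is invertible, and in that case $\LY(\Sigma)=\Lambda$.
\end{itemize}

\section{THEORETICAL RESULTS}

From now on, $G$ is an HTC-identifiable graph and $\cY$ is any family of
HTC-identifying sets for it.

\subsection{COMPLETENESS OF THE CONSTRAINTS}\label{sec:constraints}

Consider the further equations
\begin{equation}\label{eq:constr}
  [(I-\Lambda)^T\Sigma(I-\Lambda)]_{vw}=0
  \qquad(\{v,w\}\in F,\ v\notin Y_w,\ w\notin Y_v).
\end{equation}
Substituting $\Lambda=\LY(\Sigma)$ gives the \emph{rational constraints}. Writing
each left-hand side, in any way, as a quotient $p(\Sigma)/q(\Sigma)$ of
polynomials gives the \emph{polynomial constraints} $p(\Sigma)=0$.

Together, \eqref{eq:ident} and \eqref{eq:constr} contain exactly one equation for
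each pair $\{v,w\}\in F$. For fixed $\Lambda$, its left-hand side is a linear
form in the symmetric matrix $\Sigma$, which we denote by $E^\Lambda_{vw}$.

For example, take the chain $a\to b\to c$ with $Y_a=\varnothing$, $Y_b=\{a\}$ and
$Y_c=\{b\}$. The forms are
\[
  E^\Lambda_{ab}=\sigma_{ab}-\lambda_{ab}\sigma_{aa},\qquad
  E^\Lambda_{bc}=\sigma_{bc}-\lambda_{bc}\sigma_{bb},\qquad
  E^\Lambda_{ac}=\sigma_{ac}-\lambda_{bc}\sigma_{ab}.
\]
The first two determine $\LY$, and the third yields the constraint
$\sigma_{ac}\sigma_{bb}-\sigma_{ab}\sigma_{bc}=0$. None of the three is the entry
$\omega_{bc}$. But for fixed $\Lambda$ their common zeros form a space of
dimension $6-3=3$, and varying the three noise variances already accounts for
three dimensions. There is no room left for a nonzero $\omega_{bc}$.

In general, the role of the generic covariance matrices is played by
\[
  \cU=\bigl\{\Sigma\text{ in the domain of }\LY:\ \text{the $m$ forms
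  $E^{\LY(\Sigma)}_{vw}$ are linearly independent}\bigr\}.
\]

\begin{theorem}[{\citealp[Theorem~1]{vOM}}]\label{thm:main}
Let $G$ be HTC-identifiable with HTC-identifying sets $\cY$.
\begin{enumerate}
\item[(a)] A matrix $\Sigma\in\cU$ lies in $\cM(G)$ iff $\LY(\Sigma)\in\Reg$ and
  the rational constraints hold at $\Sigma$. The `only if' part holds on the
  whole domain of $\LY$.
\item[(b)] The set $\cU$ is generic both in $\PD_n$ and in the model: it equals
  $\{\Sigma\in\PD_n:h(\Sigma)\neq0\}$ for a nonzero polynomial $h$, and it
  contains $\phi_G(\Lambda,\Omega)$ for almost all $(\Lambda,\Omega)\in\Theta$.
  If $G$ is acyclic, $\cU$ is the whole domain of $\LY$.
\item[(c)] The polynomial constraints hold at every point of $\cM(G)$.
\end{enumerate}
\end{theorem}

Part~(a) is the dimension count. Part~(b) makes explicit the word `generic' in
the original statement. For this part we need to know that the algorithm does not
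fail everywhere on the model.

\begin{lemma}[{\citealp[Lemma~2]{FDD}}]\label{lem:inv}
For each $v$, the rational function
$\det\bA_v(\Lambda,\phi_G(\Lambda,\Omega))$ on $\Theta$ is nonzero.
\end{lemma}

As van Ommen and Mooij observe, the theorem rules out inequality constraints.

\begin{corollary}\label{cor:ineq}
Let $Z$ be the Zariski closure of $\cM(G)$. Then $(Z\cap\PD_n)\setminus\cM(G)$
lies in a variety of smaller dimension than $Z$.
\end{corollary}

\subsection{DIRECTED CYCLES AND THE MEANING OF GENERICITY}\label{sec:generic}

The results of this subsection are not used to prove Theorem~\ref{thm:main}. They
show that nothing was lost in the choice of $\cU$. Call a matrix $\Sigma$ in the
domain of $\LY$ a \emph{solution} if $\LY(\Sigma)\in\Reg$ and the rational
constraints hold.

\begin{proposition}\label{prop:sharp}
Every solution outside $\cU$ is a limit of solutions outside $\cM(G)$.
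\end{proposition}

So if the equivalence in Theorem~\ref{thm:main}(a) holds on some open set, all
solutions in that set already belong to $\cU$. This applies in particular to the
original proof, which assumes that certain minors of $(I-\Lambda)^{-1}$ are
nonzero.

One might hope that the solutions outside the model always form a set of smaller
dimension than the model. The discussion around the original theorem, and its
restatement by \citet[Section~2.1]{vOD}, can be read in this way. For acyclic
graphs, Theorem~\ref{thm:main} shows that there are no such solutions at all.
With directed cycles, this reading is false.

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1pt},
                    arr/.style={blue,-{Stealth[sep,length=1.2ex]}}]
  \node[dot,label=above:$a$] (a) at (-1.5,0) {};
  \node[dot,label=above:$b$] (b) at (0,0) {};
  \node[dot,label=above:$e$] (e) at (1.5,0) {};
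  \node[dot,label=right:$c$] (c) at (0.8,-1.2) {};
  \node[dot,label=left:$d$]  (d) at (-0.8,-1.2) {};
  \draw[arr] (a) -- (b);
  \draw[arr] (b) -- (e);
  \draw[arr] (b) -- (c);
  \draw[arr] (d) -- (b);
  \draw[arr] (c) to[bend left=18] (d);
  \draw[arr] (d) to[bend left=18] (c);
\end{tikzpicture}
\caption{The graph with edges $a\to b$, $b\to c$, $c\to d$, $d\to c$, $d\to b$
and $b\to e$.}\label{fig:cyclic}
\end{figure}

\begin{proposition}\label{prop:cyclic}
The graph in Figure~\ref{fig:cyclic} is HTC-identifiable with $Y_a=\varnothing$,
$Y_b=Y_c=\{a,d\}$, $Y_d=\{a\}$ and $Y_e=\{b\}$. Its model has dimension $11$, and
there is an $11$-dimensional manifold of solutions outside the model.
\end{proposition}

Spurious zeros of the \emph{polynomial} constraints are known for acyclic graphs
\citep{vOD,vO}. They lie outside the domain of $\LY$, whereas the matrices in
Proposition~\ref{prop:cyclic} lie inside it.

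\section{CONCLUSION}\label{sec:conclusion}

The half-trek equations were designed to be solved for $\Lambda$. Read as
equations in $\Sigma$, they combine with the constraints into a linear system of
exactly the right size, and this is why the constraints are complete. The count
uses only that the equations are linear in $\Sigma$, hold on the model, and
reduce to $\sigma_{vw}=0$, $\{v,w\}\in F$, at $\Lambda=0$. It may therefore be
useful for stronger identification criteria too.

\appendix
\section*{SUPPLEMENTARY MATERIAL}

\section{PROOFS}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) For $\Lambda\in\Reg$, define two spaces of symmetric matrices:
\begin{align*}
  S(\Lambda)&=\{\Sigma:[(I-\Lambda)^T\Sigma(I-\Lambda)]_{vw}=0
               \text{ for all }\{v,w\}\in F\},\\
  T(\Lambda)&=\{\Sigma:E^\Lambda_{vw}(\Sigma)=0\text{ for all }\{v,w\}\in F\}.
\end{align*}
The model is the union of the sets $S(\Lambda)\cap\PD_n$. Each $S(\Lambda)$ has
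codimension $m$, because $\Sigma\mapsto\Omega=(I-\Lambda)^T\Sigma(I-\Lambda)$ is
a linear bijection.

We have $S(\Lambda)\subseteq T(\Lambda)$. Indeed, each form $E^\Lambda_{yv}$ is
the entry $\Omega_{yv}$, except that for $y\in Y_v\setminus\htr(v)$ it is
\[
  [\Sigma(I-\Lambda)]_{yv}=\sum_x[(I-\Lambda)^{-1}]_{xy}\,\Omega_{xv}.
\]
On $S(\Lambda)$, a nonzero term needs $x\in\{v\}\cup\sib(v)$. It also needs a
directed path from $x$ to $y$, since $(I-\Lambda)^{-1}$ is a linear combination
of powers of $\Lambda$ by Cayley--Hamilton. As $y\notin\htr(v)$, the sum is zero.

If $\Sigma\in\cM(G)$ is in the domain of $\LY$, then
$\Sigma\in S(\Lambda)\subseteq T(\Lambda)$ for some $\Lambda\in\Reg$. By~(R),
$\LY(\Sigma)=\Lambda$, and so the rational constraints hold.

Conversely, let $\Sigma\in\cU$ satisfy the rational constraints, with
$\Lambda=\LY(\Sigma)\in\Reg$. Then $\Sigma\in T(\Lambda)$. By the definition of
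$\cU$, the space $T(\Lambda)$ has codimension $m$, so it equals its subspace
$S(\Lambda)$. Hence $\Sigma\in\cM(G)$.

\medskip
(b) The forms $E^\Lambda_{vw}$ are independent iff the Gram determinant
$\Delta(\Lambda)$ of their coefficient vectors is nonzero. This is a polynomial,
and $\Delta(0)=1$ because $E^0_{vw}=\sigma_{vw}$. With Lemma~\ref{lem:inv}, we
get $\Delta\prod_v\det\bA_v\ne0$ at almost every $(\Lambda,\Omega)\in\Theta$. At
such a point, $\phi_G(\Lambda,\Omega)\in S(\Lambda)$ satisfies \eqref{eq:ident},
so it lies in $\cU$ by~(R).

To obtain $h$, start from $h=1$ and follow the algorithm. By Cramer's rule, the
entries computed so far are polynomials divided by powers of $h$. So the next
determinant $\det\bA_v$ has the form $g/h^r$, and we replace $h$ by $gh$. Finish
by doing the same with $\Delta(\LY(\Sigma))$. Then $\cU$ is the subset of $\PD_n$
where $h\neq0$, and we have just seen that it is nonempty.

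If $G$ is acyclic, number the nodes so that parents precede children. Then
$E^\Lambda_{vw}$ is $\sigma_{vw}$ plus multiples of entries $\sigma_{ij}$ with
$i+j<v+w$. The forms are thus triangular, and independent for every $\Lambda$.

\medskip
(c) If $f=p/q$ is the left-hand side of a rational constraint, then $p=qf$ on the
domain of $\LY$. By (a) and (b), the continuous function $p\circ\phi_G$ vanishes
almost everywhere on $\Theta$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
As in \citet{FDD}, choose a system of half-treks in (ii) of least total length.
Let the $i$th half-trek start at $y_i$, and let its directed part $P_i$ run from
$s_i$ to $u_i$. Write $i\rightsquigarrow j$ if $y_j\in P_i$, unless $i=j$ and
$y_i=s_i$. This relation has no cycles, not even loops. Otherwise, for each step
$i\rightsquigarrow j$ of a simple cycle, we could replace the $i$th half-trek by
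the part of $P_i$ from $y_j$ onwards, and obtain a shorter system. So we may
number the half-treks $1,2,\dots$ such that $i\rightsquigarrow j$ implies $i<j$.

A rational function is nonzero if it has one nonzero value, and for this purpose
$\Omega$ need not be positive definite. Let $\Lambda$ be $1$ on the edges of the
paths $P_i$ and $0$ elsewhere, and put
\[
  R=(I-\Lambda)^{-1},\qquad
  \Omega=\sum_j t^j\bigl(\be_{y_j}\be_{s_j}^T+\be_{s_j}\be_{y_j}^T\bigr).
\]
This $\Omega$ is symmetric and vanishes on $F$. Since $R\be_{u_i}$ is the
indicator vector of $P_i$, our numbering gives
$\Omega R\be_{u_i}=t^i(c_i\be_{y_i}+O(t))$ as $t\to0$, with $c_i\in\{1,2\}$.
Hence
\[
  (\bA_v)_{y,u_i}=(R\bz_{yv})^T\,\Omega R\be_{u_i}
  =t^i\bigl(c_i\,(R\bz_{yv})_{y_i}+O(t)\bigr).
\]
Each $R\bz_{yv}$ is either $\be_y$ or $R\be_y$. So the matrix
$((R\bz_{yv})_{y'})_{y,y'\in Y_v}$ is triangular with unit diagonal, in any order
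of the nodes that increases along the paths $P_i$. It follows that
$\det\bA_v\ne0$ for small $t\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ineq}]
With $h$ as constructed above, write $\det(I-\LY(\Sigma))=g/h^r$, and write the
rational constraints with powers of $h$ as denominators. Their numerators vanish
on $Z$ by Theorem~\ref{thm:main}(c). By (a), every $\Sigma\in Z\cap\PD_n$ with
$g(\Sigma)h(\Sigma)\ne0$ then lies in $\cM(G)$. By (a) and (b), $gh$ does not
vanish on all of $Z$. Finally, a rationally parameterized variety is irreducible,
and a proper subvariety of an irreducible variety has smaller dimension
\citep[Chapters~4 and~9]{CLO}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\Sigma\notin\cU$ be a solution and $\Lambda=\LY(\Sigma)$. The forms
$E^\Lambda_{vw}$ are dependent, so $S(\Lambda)$ is a proper subspace of
$T(\Lambda)$. Thus $\Sigma$ is a limit of matrices
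$\Sigma'\in T(\Lambda)\setminus S(\Lambda)$. Those close to $\Sigma$ lie in the
domain of $\LY$, which is open. By~(R) they have $\LY(\Sigma')=\Lambda$, so they
are solutions. If such a $\Sigma'$ were in $\cM(G)$, the proof of
Theorem~\ref{thm:main}(a) would put it in $S(\LY(\Sigma'))=S(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyclic}]
For condition (ii), use half-treks of length zero for the nodes $b$ and $e$. For
$c$, use $a\to b$ and the half-trek of length zero at $d$. For $d$, use
$a\to b\to c$. The only nonempty sets $Y_v\cap\htr(v)$ are those for $v=b,c$,
which equal $\{d\}$, so any order starting with $d$ satisfies (iii). The $6+5$
parameters are generically recovered from $\Sigma$, so the model has dimension
$11$.

Now take $\Lambda\in\R^D$ with all six coefficients near $1$ and
$\lambda_{cd}\lambda_{dc}=1$. Take $\Omega$ near $I$, and diagonal apart from the
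entry $\omega_{be}=\omega_{eb}$. This is a family with $5+5+1$ parameters, on
which $\det(I-\Lambda)=-\lambda_{bc}\lambda_{cd}\lambda_{db}\ne0$. Let $\Sigma$
be the covariance matrix of $X=\Lambda^TX+\epsilon$, where $\epsilon$ has
covariance matrix $\Omega$. Substituting the equation for $X_d$ into that for
$X_c$ gives
\[
  X_b=-(\epsilon_c+\lambda_{dc}\epsilon_d)/\lambda_{bc},
\]
so $E^\Lambda_{be}(\Sigma)=\Cov(X_b,\epsilon_e)=0$ whatever the value of
$\omega_{be}$. Since $X_a=\epsilon_a$, every other pair has
$E^\Lambda_{vw}(\Sigma)=\omega_{vw}=0$. Thus $\Sigma\in T(\Lambda)$.

When all coefficients equal $1$ and $\Omega=I$, we have
$X_d=-\epsilon_a-\epsilon_b-\epsilon_c-\epsilon_d$ and $X_c=X_d-\epsilon_d$. With
rows and columns in alphabetical order,
\[
  \bA_b=\begin{bmatrix}1&-1\\0&-1\end{bmatrix},\qquad
  \bA_c=\begin{bmatrix}0&-1\\-1&-1\end{bmatrix},\qquad
  \bA_d=[-1],\qquad \bA_e=[2].
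\]
These are invertible, and remain so nearby. There $\LY(\Sigma)=\Lambda$ by~(R),
so $\Sigma$ is a solution, and $(\Lambda,\Omega)$ is a smooth function of
$\Sigma$. The matrices with $\omega_{be}\neq0$ therefore form an $11$-dimensional
manifold of solutions. They are not in $S(\LY(\Sigma))$, and hence not in
$\cM(G)$.
\end{proof}

\end{document}
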